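\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Multimode squeezing operators of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P\neq 0$ be a homogeneous polynomial of degree $k\geq 3$ in the
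creation operators of $n\geq 2$ bosonic modes. We prove that the
squeezing operator $P+P^*$ is never essentially self-adjoint: both
deficiency indices are infinite, and they remain infinite after any
symmetric polynomial perturbation of smaller degree. For even $k$, a
Kerr term $\kappa N^{k/2}$ restores essential self-adjointness if
$|\kappa|>2\max_{|z|=1}|P(z)|$, and this threshold is sharp. The
negative results follow from a criterion for arbitrary polynomial
Hamiltonians in terms of cones of escaping classical trajectories. We
also construct square summable series solutions, which show that the
evolution of the vacuum under $P+P^*$ depends on the self-adjoint
extension.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to decide whether the squeezing operators
of higher order in several modes are essentially self-adjoint. We begin
with the problem and with what is known about it.

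A system of $n$ bosonic modes has creation operators
$a_1^\dagger,\ldots,a_n^\dagger$, annihilation operators
$a_1,\ldots,a_n$ and number operator $N=\sum_j a_j^\dagger a_j$. A
symmetric polynomial $H$ in these operators is defined on the states
with finitely many particles. It determines a unique unitary evolution
$e^{-itH}$ exactly when it is essentially self-adjoint there, that is,
when its two deficiency indices vanish. By Nelson's theorem on analytic
vectors this is always so in degree at most two (see
\cite[Section X.6]{RS}).

The \emph{squeezing operator} associated with a homogeneous polynomial
$P\neq0$ of degree $k$ is
\[
H_P=P(a^\dagger)+P(a^\dagger)^* .
\]
It describes the creation and annihilation of $k$ photons at a time. For
$k=2$ it generates the usual squeezed states. Processes with $k=3$, in
one and in three modes, have been observed in superconducting circuits
\cite{Chang}.

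For one mode, R. A. Fisher, M. M. Nieto and V. D. Sandberg \cite{FNS}
found that the Taylor series of the vacuum amplitude of $e^{-itH_P}$
diverges when $k\geq3$. This raised the question of whether squeezing of
higher order is well defined, and S. L. Braunstein and R. I. McLachlan
\cite{BM} proposed to resum the series. The one-mode question has been
answered: the deficiency indices of $(a^\dagger)^k+a^k$ are $(k,k)$ for
$k\geq3$ (see B. Nagel \cite{Nagel} and K. G\'orska, A. Horzela and
F. H. Szafraniec \cite{GHS}). The work closest to ours is that of
F. Fischer, D. Burgarth and D. Lonigro \cite{FBL}. They added a function
of $N$ to one-mode squeezing operators and determined how its growth
affects essential self-adjointness.

These results depend on a decomposition of the operator into scalar
Jacobi matrices. Such a decomposition also exists for a monomial in
several modes. For a general $P$ one only obtains a block Jacobi matrix
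with rectangular blocks of unbounded size, so the criteria for blocks of
fixed size, such as those of \cite{KM}, do not apply. Terms of lower
degree destroy even this structure. As far as we know, the question for
a general $P$ in several modes has remained open. We answer it for every
$P$ and every perturbation of lower degree.

Our approach goes through the classical flow. Escape to infinity in
finite time does not by itself prevent essential self-adjointness (see
J. Rauch and M. Reed \cite{RR}, and Remark \ref{rem-ray} below). On
closed manifolds the relation between the two properties has been
studied by Y. Colin de Verdi\`ere and C. Le Bihan \cite{CL} and by
K. Taira \cite{Taira}. We use a positive commutator argument of the kind
that R. Melrose \cite{Melrose} used at radial points. Bounded
observables that grow along the evolution also occur in the explosion
criteria for quantum dynamical semigroups (see \cite{GQ}).

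The paper is organized as follows. In Section \ref{sec-general} we
recall the deficiency indices and prove Lemma \ref{lem-count}, which
bounds one of them from below by means of a commutator inequality. In
Section \ref{sec-bargmann} we pass to Bargmann space, where that
inequality follows from a pointwise inequality between functions.

In Section \ref{sec-cone} we define escape cones for the principal
symbol of an arbitrary polynomial Hamiltonian. We prove that in degree
at least three and with at least two modes such a cone forces an
infinite deficiency index, whatever the terms of lower degree are
(Theorem \ref{thm-cone}).

In Section \ref{sec-squeezing} we consider $H=H_P+F(N)+W$, where
$k\geq3$, $F$ is a real polynomial and $W$ is symmetric of degree less
than $k$. Put $\kappa=\lim_{t\to+\infty}F(t)/t^{k/2}$ and
$M=\max_{|z|=1}|P(z)|$. Our main result, Theorem \ref{thm-main}, says
that $H$ is essentially self-adjoint if $|\kappa|>2M$, and that its
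deficiency indices are $(\infty,\infty)$ if $|\kappa|<2M$ and $n\geq2$.
We do not classify the operators with $|\kappa|=2M$. Example
\ref{ex-critical} shows that there the answer depends on $W$.

Finally, in Section \ref{sec-vacuum} we return to the series of
\cite{FNS}. Its Gevrey index is $k/2$ for every finite $\kappa$, so its
divergence does not detect the threshold. For $H_P$ itself we construct
explicit series solutions and obtain two self-adjoint extensions with
different vacuum amplitudes (Theorem \ref{thm-vacuum}).

\section{Deficiency indices and commutators}\label{sec-general}

Inner products are linear in the first argument. Let $H$ be a densely
defined closed symmetric operator on a Hilbert space.

\begin{definition}
The \emph{deficiency indices} of $H$ are
$d_\pm(H)=\dim\ker(H^*\mp i)$. The deficiency indices of a symmetric
operator that is not closed are those of its closure.
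\end{definition}

We use the following facts from \cite[Section X.1]{RS}. The operator $H$
is self-adjoint if and only if $d_+(H)=d_-(H)=0$, and it has a
self-adjoint extension if and only if $d_+(H)=d_-(H)$. For every $\mu>0$
the range of $\mu+iH$ is closed of codimension $d_-(H)$. Notice also
that $d_+(H)=d_-(-H)$.

For a bounded self-adjoint operator $B$, the quadratic form of $i[H,B]$
is
\[
Q_B(f)=i\bigl(\langle Bf,Hf\rangle-\langle Hf,Bf\rangle\bigr),
\qquad f\in\Dom H .
\]
It is real and continuous in the graph norm of $H$.

\begin{lemma}\label{lem-count}
Let $0\leq B\leq1$, let $\gamma,\theta,\Lambda>0$ and let
$V\subseteq\Dom H$ be a subspace of finite dimension. Assume that:
\begin{enumerate}
\item[1)] $Q_B(f)\geq\gamma\bigl(\langle Bf,f\rangle-\frac\theta4\|f\|^2\bigr)$
for all $f\in\Dom H$.
\item[2)] $\langle Bg,g\rangle\geq\theta\|g\|^2$ and
$\|Hg\|\leq\Lambda\|g\|$ for all $g\in V$.
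\end{enumerate}
Then
\[
\dim V\leq\Bigl(1+\frac{8\Lambda}{\gamma\theta^2}\Bigr)\,d_-(H).
\]
\end{lemma}

\begin{proof}
Put $\mu=8\Lambda/\theta$ and
$m=\lfloor 8\Lambda/(\gamma\theta^2)\rfloor+1$, and suppose that
$\dim V>m\,d_-(H)$. The Cayley transform
\[
U:(\mu+iH)f\longmapsto(\mu-iH)f
\]
is an isometry defined on the range $\cR$ of $\mu+iH$. Set $V_0=V$ and
$V_{j+1}=\{g\in V_j:\;U^jg\in\cR\}$. Each $V_{j+1}$ has codimension at
most $d_-(H)$ in $V_j$, so $V_m$ contains a unit vector $g_0$. We obtain
unit vectors $g_j=U^jg_0$ for $0\leq j\leq m$, and vectors
$f_j\in\Dom H$ with
\[
g_j=(\mu+iH)f_j,\qquad g_{j+1}=(\mu-iH)f_j,\qquad 0\leq j<m .
\]

We first show that $\mu f_j$ is close to $g_j$. Since $g_0$ and $f_0$
belong to $\Dom H$, so does $Hf_0$, and $(\mu+iH)Hf_0=Hg_0$. Hence
$\|Hf_0\|\leq\Lambda/\mu=\theta/8$. Moreover
$2\|Hf_j\|=\|g_{j+1}-g_j\|$ does not depend on $j$, because $U$ is an
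isometry. Thus
\[
\|g_j-\mu f_j\|=\|Hf_j\|\leq\theta/8,\qquad \|\mu f_j\|\leq1 .
\]
Writing $\beta_j=\langle Bg_j,g_j\rangle$, we deduce that
$\mu^2\langle Bf_j,f_j\rangle\geq\beta_j-\theta/4$.

Expanding $\beta_{j+1}$ and $\beta_j$ in terms of $f_j$ and using 1), we
get
\[
\beta_{j+1}-\beta_j=2\mu\,Q_B(f_j)\geq
\frac{2\gamma}{\mu}\Bigl(\beta_j-\frac\theta2\Bigr).
\]
Since $\beta_0\geq\theta$, induction shows that every increment is at
least $\gamma\theta/\mu=\gamma\theta^2/(8\Lambda)$. Therefore
$\beta_m>1$, which contradicts $B\leq1$.
\end{proof}

\section{Polynomial Hamiltonians in Bargmann space}\label{sec-bargmann}

Let $d\lambda$ be the Gaussian measure on $\C^n$ with density
$\pi^{-n}e^{-|z|^2}$. Following \cite{Bargmann}, we identify the Fock
space of $n$ modes with the space $\cF$ of entire functions in
$L^2(d\lambda)$. Then $a_j^\dagger=z_j$ and
$a_j=\partial_j=\partial/\partial z_j$, the vacuum is the constant
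function $1$, and the monomials $z^\alpha/\sqrt{\alpha!}$ form an
orthonormal basis. We write $\cP=\C[z_1,\ldots,z_n]$, and $\cP_m$ for
the homogeneous polynomials of degree $m$, on which $N=m$. The unit
sphere of $\C^n$ is denoted by $S$.

\begin{definition}
A \emph{polynomial Hamiltonian} of degree $k$ is an operator
\[
H=\sum_{|\alpha|+|\beta|\leq k}c_{\alpha\beta}\,\partial^\beta z^\alpha
\]
with domain $\cP$, such that
$h(z)=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$ is a real-valued
polynomial of degree $k$. The homogeneous part $p$ of degree $k$ of $h$
is the \emph{principal symbol} of $H$.
\end{definition}

Every symmetric polynomial in the $a_j$ and $a_j^\dagger$ has this form,
and reordering the factors of a monomial does not change its principal
symbol. A product of $l\leq k$ creation and annihilation operators maps
$\cP_m$ into a single space $\cP_{m'}$ with norm at most $(m+k)^{l/2}$.
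Consequently
\begin{equation}\label{eq-number}
\|Hf\|\leq C\,\|(N+1)^{k/2}f\|,\qquad f\in\cP .
\end{equation}
In particular $H$ has the same closure on $\cP$ as on
$\cS=\bigcap_s\Dom N^s$. The space $\cS$ is the Schwartz space in the
Schr\"odinger representation.

The Hamiltonian vector field of $p$ is
\[
X_p=i\sum_{j=1}^n\bigl(\bar\partial_jp\;\partial_j-\partial_jp\;\bar\partial_j\bigr).
\]
It is real, its trajectories solve $\dot z_j=i\bar\partial_jp$, and
$X_p\,p=0$.

For a bounded real function $b$ on $\C^n$, the Toeplitz operator $T_b$
on $\cF$ is defined by $\langle T_bf,g\rangle=\int bf\bar g\,d\lambda$.
If $0\leq b\leq1$ then $0\leq T_b\leq1$. The next lemma is a case of the
composition formula for anti-Wick symbols \cite{Berezin,Coburn}. We give
the short proof.

\begin{lemma}\label{lem-commutator}
Let $b$ be a real function of class $C^k$ which is bounded together with
its derivatives of order at most $k$. Then
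$Q_{T_b}(f)=\int(Lb)\,|f|^2\,d\lambda$ for all $f\in\cP$, where
\begin{equation}\label{eq-L}
Lb=i\sum_{1\leq|\nu|\leq k}\frac{(-1)^{|\nu|}}{\nu!}
\bigl(\partial^\nu h\;\bar\partial^\nu b-\bar\partial^\nu h\;\partial^\nu b\bigr).
\end{equation}
The terms with $|\nu|=1$ add up to $X_hb$.
\end{lemma}

\begin{proof}
Since $\partial_j\bar f=0$, integration by parts gives
\[
\int b\,\partial^\beta(z^\alpha f)\,\bar f\,d\lambda=
\int z^\alpha\bigl((\bar z-\partial)^\beta b\bigr)\,|f|^2\,d\lambda .
\]
The operators $\bar z_j$ and $\partial_l$ commute, so the binomial
formula yields
\[
\langle Hf,T_bf\rangle=\int\sum_{\nu}\frac{(-1)^{|\nu|}}{\nu!}\,
\bar\partial^\nu h\;\partial^\nu b\;|f|^2\,d\lambda .
\]
The number $\langle T_bf,Hf\rangle$ is the complex conjugate of this
one. As $h$ and $b$ are real, the terms with $\nu=0$ cancel in the
difference and we obtain (\ref{eq-L}).
\end{proof}

\section{Deficiency indices associated with an escape cone}\label{sec-cone}

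In this section $H$ is a polynomial Hamiltonian of degree $k\geq3$ with
principal symbol $p$. Cones and homogeneity refer to multiplication by
positive real numbers, and boundaries are taken in $\C^n\setminus\{0\}$.

\begin{definition}\label{def-cone}
A nonempty open cone $\Gamma\subseteq\C^n\setminus\{0\}$ is an
\emph{escape cone} for $p$ if there are a constant $c>0$ and a smooth
real function $\varphi$ on $\C^n\setminus\{0\}$, homogeneous of degree
zero, such that:
\begin{enumerate}
\item[1)] $\varphi>0$ on $\Gamma$ and $\varphi=0$ on $\partial\Gamma$.
\item[2)] $X_p\,\varphi\geq0$ on $\Gamma$.
\item[3)] $X_p|z|^2\geq c\,|z|^k$ on $\Gamma$.
\end{enumerate}
The cone is \emph{strict} if $\varphi$ can be chosen so that, in
addition, $X_p\,\varphi>0$ on $\partial\Gamma$.
\end{definition}

A trajectory of $X_p$ that starts in $\Gamma$ stays in $\Gamma$ and
reaches infinity in finite time. Our goal is the following quantum
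counterpart of this fact.

\begin{theorem}\label{thm-cone}
If $p$ has an escape cone, then $d_-(H)\geq1$. If moreover $n\geq2$,
then $d_-(H)=\infty$.
\end{theorem}

We construct the observable and the subspace required by Lemma
\ref{lem-count}. After multiplying $\varphi$ by a positive constant we
may assume that $\varphi\leq1$. For $\rho\geq1$ put
\[
\Gamma_\rho=\Gamma\cap\{|z|>\rho\},\qquad
\chi(z)=(\rho/|z|)^{1/2},\qquad \psi=(1-\chi)\,\varphi .
\]
Let $q=2k^2$, and define $b_\rho=\psi^q$ on $\Gamma_\rho$ and $b_\rho=0$
elsewhere. The function $\psi$ is smooth near the closure of
$\Gamma_\rho$ and vanishes on its boundary. Hence $b_\rho$ is of class
$C^{q-1}$, and its derivatives of order less than $q$ vanish outside
$\Gamma_\rho$. Also $0\leq b_\rho\leq1$. All constants in the rest of
this section are independent of $\rho$.

\begin{lemma}\label{lem-pointwise}
The function $b_\rho$ satisfies the assumptions of Lemma
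\ref{lem-commutator}, and there are constants $c_1,C_1>0$ such that
\[
Lb_\rho\geq c_1\rho^{k-2}\,b_\rho-C_1\qquad\mbox{on }\C^n .
\]
\end{lemma}

\begin{proof}
It is enough to work on $\Gamma_\rho$, where $r=|z|>\rho\geq1$ and
$0<\psi\leq\varphi\leq1$. By homogeneity, and since $\chi\leq1$, the
derivatives of order $l$ of $\psi$ are $O(r^{-l})$. Therefore the
derivatives of order $l\leq k$ of $b_\rho$ are $O(r^{-l}\psi^{q-k})$. In
particular they are bounded.

The first derivatives of $h-p$ are $O(r^{k-2})$, and the derivatives of
order $l$ of $h$ are $O(r^{k-l})$. So (\ref{eq-L}) gives
\begin{equation}\label{eq-error}
|Lb_\rho-X_pb_\rho|\leq C_0\,r^{k-3}\psi^{q-k}
\end{equation}
for some $C_0>0$. By condition 3) of Definition \ref{def-cone},
\[
X_p(1-\chi)=\frac{\chi}{4r^2}\,X_p|z|^2\geq\frac c4\,\chi\,r^{k-2}.
\]
Using condition 2) and putting $c_1=qc/8$, we obtain
\begin{equation}\label{eq-mainterm}
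X_pb_\rho\geq q\,\psi^{q-1}\varphi\,X_p(1-\chi)\geq
2c_1\,\chi\,r^{k-2}\psi^q .
\end{equation}

We distinguish two cases. If $c_1\chi r\psi^k\geq C_0$, the right hand
side of (\ref{eq-error}) is at most $c_1\chi r^{k-2}\psi^q$. Otherwise,
since $\chi r=(\rho r)^{1/2}\geq r^{1/2}$, we have
$\psi^k\leq(C_0/c_1)\,r^{-1/2}$. As $q-k=k(2k-1)$, the right hand side
of (\ref{eq-error}) is then at most
\[
C_0\,(C_0/c_1)^{2k-1}\,r^{-5/2}\leq C_1:=C_0\,(C_0/c_1)^{2k-1}.
\]
In both cases (\ref{eq-error}) and (\ref{eq-mainterm}) imply
$Lb_\rho\geq c_1\chi r^{k-2}b_\rho-C_1$. Finally
$\chi r^{k-2}=\rho^{1/2}r^{k-5/2}\geq\rho^{k-2}$, because $k\geq3$.
\end{proof}

\begin{lemma}\label{lem-subspace}
There is a constant $\theta>0$ with the following property. For every
integer $m\geq8$ and $\rho=(m/8)^{1/2}$, there is a subspace $V$ of
$E_m=\cP_m\oplus\cdots\oplus\cP_{2m}$ such that
\[
\dim V\geq\frac{\theta\,m^n}{(n-1)!}\qquad\mbox{and}\qquad
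\langle T_{b_\rho}g,g\rangle\geq\theta\|g\|^2\quad\mbox{for all }g\in V .
\]
\end{lemma}

\begin{proof}
Let $m\leq l\leq2m$. Since
$\sum_{|\alpha|=l}|z^\alpha|^2/\alpha!=|z|^{2l}/l!$, the compression of
$T_{b_\rho}$ to $\cP_l$ has trace
$\dim\cP_l\cdot\int b_\rho\,d\lambda_l$, where $\lambda_l$ is the
probability measure proportional to $|z|^{2l}d\lambda$. Under
$\lambda_l$ the direction $z/|z|$ has the uniform distribution $d\omega$
on $S$. The variable $|z|^2$ is independent of it and has a Gamma
distribution with mean and variance $l+n$. By Chebyshev's inequality,
the event $|z|^2\geq m/2=4\rho^2$ has probability at least
$1-4/(l+n)\geq1/2$. On this event $\chi\leq2^{-1/2}$. Thus
\[
\int b_\rho\,d\lambda_l\geq
2\theta:=\frac12\,(1-2^{-1/2})^q\int_{S\cap\Gamma}\varphi^q\,d\omega ,
\]
and $\theta>0$ because $\Gamma$ is open and nonempty.

The compression of $T_{b_\rho}$ to $E_m$ therefore has trace at least
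$2\theta\dim E_m$, and its eigenvalues lie in $[0,1]$. Let $V$ be the
sum of its eigenspaces with eigenvalue at least $\theta$. The trace is
at most $\dim V+\theta\dim E_m$, so $\dim V\geq\theta\dim E_m$. It
remains to notice that $\dim E_m\geq m\dim\cP_m\geq m^n/(n-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cone}]
Take $m$, $\rho$ and $V$ as in Lemma \ref{lem-subspace}, and put
$B=T_{b_\rho}$ and $\gamma=c_1(m/8)^{k/2-1}$. Lemmas
\ref{lem-commutator} and \ref{lem-pointwise} give
\[
Q_B(f)\geq\gamma\langle Bf,f\rangle-C_1\|f\|^2
\]
for $f\in\cP$, and by continuity for all $f$ in the domain of the
closure of $H$. For large $m$ we have $C_1\leq\gamma\theta/4$, so
assumption 1) of Lemma \ref{lem-count} holds for this closure. By
(\ref{eq-number}), assumption 2) holds with $\Lambda=C(2m+1)^{k/2}$.
Since $\Lambda/\gamma=O(m)$, there is a constant $C_2$ such that
\[
\frac{\theta\,m^n}{(n-1)!}\leq C_2\,m\,d_-(H)
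\]
for all large $m$. Both assertions follow.
\end{proof}

For a strict cone the conclusion also survives small changes of the
principal symbol.

\begin{lemma}\label{lem-stable}
If $\Gamma$ is a strict escape cone for $p$, then it is an escape cone
for every real form $p'$ of degree $k$ sufficiently close to $p$.
\end{lemma}

\begin{proof}
By compactness there is $\delta>0$ such that $X_p\,\varphi>0$ on the
compact set $\overline\Gamma\cap S\cap\{\varphi\leq\delta\}$. If $p'$ is
close to $p$, then $X_{p'}\varphi>0$ on this set and $X_{p'}|z|^2\geq c/2$
on $\overline\Gamma\cap S$. Let $\eta:\R\to\R$ be smooth and
nondecreasing, equal to the identity near $0$ and constant on
$[\delta,\infty)$. Then $\eta\circ\varphi$ satisfies the conditions of
Definition \ref{def-cone} for $p'$.
\end{proof}

\begin{remark}\label{rem-ray}
A single escaping ray cannot replace the open cone in Theorem
\ref{thm-cone}. On $L^2(\R^2)$ consider the cubic Hamiltonian
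\[
H=-i\bigl((x^2-y^2)\,\partial_x+2xy\,\partial_y+2x\bigr).
\]
It transports half-densities along $\dot w=w^2$, where $w=x+iy$, and the
positive real axis escapes to infinity in finite time. However, the flow
$w\mapsto w/(1-tw)$ is complete on $\C\setminus\R$. It defines a unitary
group that preserves the dense subspace $C_c^\infty(\C\setminus\R)$. So
$H$ is essentially self-adjoint on this subspace (see
\cite[Lemma 2.1]{Chernoff}), and hence on $\cS$ and on $\cP$.
\end{remark}

\section{Self-adjointness of squeezing operators}\label{sec-squeezing}

From here on $P\in\cP_k$ is nonzero and $k\geq3$. We also write $P$ for
the operator of multiplication by $P$. Its adjoint on $\cP$ is
$P^*=\bar P(\partial)$, where the bar conjugates the coefficients. Let
$F$ be a real polynomial in one variable and let $W$ be zero or a
polynomial Hamiltonian of degree less than $k$. We set
\begin{equation}\label{eq-H}
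H=P+P^*+F(N)+W
\end{equation}
and
\[
M=\max_{z\in S}|P(z)|,\qquad
\kappa=\lim_{t\to+\infty}\frac{F(t)}{t^{k/2}}\in[-\infty,+\infty].
\]

\begin{theorem}\label{thm-main}
Let $H$ be the operator (\ref{eq-H}).
\begin{enumerate}
\item[1)] If $|\kappa|<2M$, then $H$ is not essentially self-adjoint. If
moreover $n\geq2$, then $d_+(H)=d_-(H)=\infty$. The same conclusions
hold for every polynomial Hamiltonian of degree $k$ whose principal
symbol is sufficiently close to that of $H$.
\item[2)] If $|\kappa|>2M$, then $H$ is essentially self-adjoint, and
its closure has the same domain as the self-adjoint operator $F(N)$.
\end{enumerate}
\end{theorem}

Taking $F=0$ and absorbing the lower homogeneous parts of a polynomial
into $W$, we obtain the answer to the question of the introduction.

\begin{corollary}
Let $G\in\cP$ be any polynomial. Then $G(a^\dagger)+G(a^\dagger)^*$ is
essentially self-adjoint if and only if $\deg G\leq2$. If $\deg G\geq3$
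and $n\geq2$, its deficiency indices are $(\infty,\infty)$.
\end{corollary}

\subsection{Below the threshold}

If $\kappa$ is finite, then $H$ has degree $k$ and principal symbol
\[
p=2\Re P+\kappa|z|^k ,
\]
where necessarily $\kappa=0$ when $k$ is odd. Put
$|\nabla P|^2=\sum_j|\partial_jP|^2$ and
\[
\Delta=|z|^2\,|\nabla P|^2-k^2|P|^2 .
\]

\begin{lemma}\label{lem-classical}
We have $\Delta\geq0$, and every zero of $\Delta$ on $S$ is a critical
point of the restriction of $|P|^2$ to $S$. Moreover
\[
X_p|z|^2=2k\Im P,\qquad
X_p\frac{|P|^2}{|z|^{2k}}=\frac{2\Delta\Im P}{|z|^{2k+2}},\qquad
X_p\frac{p^2}{|z|^{2k}}=-\frac{2k^2p^2\Im P}{|z|^{2k+2}} .
\]
\end{lemma}

\begin{proof}
Euler's identity $\sum_jz_j\partial_jP=kP$ and the Cauchy--Schwarz
inequality give $\Delta\geq0$. If equality holds at $z\in S$, then
$\partial_jP(z)=kP(z)\bar z_j$ for all $j$. The derivative of $|P|^2$ at
$z$ in a direction $v$ is then $2k|P(z)|^2\Re\sum_j\bar z_jv_j$, which
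vanishes when $v$ is tangent to $S$.

The equations of motion are
$\dot z_j=i\,\overline{\partial_jP}+\frac i2\kappa k|z|^{k-2}z_j$. By
Euler's identity they imply
\[
X_p|z|^2=2k\Im P,\qquad
X_pP=i|\nabla P|^2+\tfrac i2\kappa k^2|z|^{k-2}P .
\]
Hence $X_p|P|^2=2|\nabla P|^2\Im P$. The last two formulas of the
statement follow from these and from $X_p\,p=0$.
\end{proof}

\begin{proposition}\label{prop-cones}
If $|\kappa|<2M$, then both $p$ and $-p$ have a strict escape cone.
\end{proposition}

\begin{proof}
By Sard's theorem we can choose $u$ with $|\kappa|/2<u<M$ such that
$u^2$ is not a critical value of $|P|^2$ on $S$. Choose $\epsilon>0$
such that $\sigma=u^2-(1+\epsilon)\kappa^2/4$ is positive, and put
$K=(1+1/\epsilon)/4$. Define
\[
\varphi=\frac{|P|^2-Kp^2}{|z|^{2k}}-u^2,\qquad
\Gamma^\pm=\{z\neq0:\;\varphi(z)>0,\;\pm\Im P(z)>0\}.
\]

These open cones are nonempty. Indeed, take $z\in S$ with $|P(z)|=M$.
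Since $|\kappa|/2<M$, we can multiply $z$ by a complex number of modulus
one so that $\Re P(z)=-\kappa/2$ and $\Im P(z)$ has either prescribed
sign. Then $p(z)=0$ and $\varphi(z)=M^2-u^2>0$.

On $S$ we have
$(\Re P)^2=(p-\kappa)^2/4\leq Kp^2+(1+\epsilon)\kappa^2/4$. Therefore
\[
(\Im P)^2\geq\sigma\qquad\mbox{on }S\cap\{\varphi\geq0\}.
\]
So $\pm\Im P\geq\sqrt\sigma\,|z|^k$ on the closure of $\Gamma^\pm$. It
follows that $\varphi=0$ on $\partial\Gamma^\pm$ and, by Lemma
\ref{lem-classical}, that $X_{\pm p}|z|^2\geq2k\sqrt\sigma\,|z|^k$ on
$\Gamma^\pm$. The same lemma gives, on the closure of $\Gamma^\pm$,
\[
X_{\pm p}\,\varphi=\frac{2\,|\Im P|\,(\Delta+Kk^2p^2)}{|z|^{2k+2}}\geq0 .
\]
If this expression vanished at a point of $S\cap\partial\Gamma^\pm$,
then $p=\Delta=0$ and $|P|^2=u^2$ there. So $u^2$ would be a critical
value, contrary to its choice. Hence $\Gamma^\pm$ is a strict escape
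cone for $\pm p$.
\end{proof}

Part 1) of Theorem \ref{thm-main} follows from Proposition
\ref{prop-cones}, Lemma \ref{lem-stable} and Theorem \ref{thm-cone},
applied to the Hamiltonian and to its negative.

\subsection{Above and at the threshold}

For $f\in\cP_m$, integration in polar coordinates gives
\[
\|Pf\|^2\leq M^2\int|z|^{2k}|f|^2\,d\lambda
=M^2\,\frac{(m+n+k-1)!}{(m+n-1)!}\,\|f\|^2 .
\]
The norm of $P^*$ on $\cP_m$ is that of $P$ on $\cP_{m-k}$. Together
with (\ref{eq-number}) for $W$, this shows that for all $f\in\cP$
\[
\|(P+P^*+W)f\|\leq2M\,\|(N+n+k)^{k/2}f\|+C\,\|(N+1)^{(k-1)/2}f\| .
\]
Assume that $|\kappa|>2M$, and choose $\kappa'$ with
$2M<\kappa'<|\kappa|$. For every $\epsilon>0$ there is $C_\epsilon$ such
that, for all $t\geq0$,
\[
(t+n+k)^{k/2}\leq|F(t)|/\kappa'+C_\epsilon,\qquad
(t+1)^{(k-1)/2}\leq\epsilon|F(t)|+C_\epsilon .
\]
So $P+P^*+W$ is bounded relative to $F(N)$, with relative bound at most
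$2M/\kappa'<1$. Since $\cP$ is a core for $F(N)$, the Kato--Rellich
theorem \cite[Theorem X.12]{RS} gives part 2). The proof of Theorem
\ref{thm-main} is complete.

\begin{example}\label{ex-three}
Let $P=z_1z_2z_3$, which describes three-photon down-conversion into
three different modes. For every quadratic Hamiltonian $W$, the operator
$P+P^*+W$ has deficiency indices $(\infty,\infty)$. Here $W$ may contain
detunings, couplings between the modes and ordinary squeezing, so it
need not conserve the differences of the occupation numbers. Adding
$\epsilon N^2$ with any real $\epsilon\neq0$ makes the operator
essentially self-adjoint.
\end{example}

\begin{example}
Let $E\neq\emptyset$ be the edge set of a simple graph on
$\{1,\ldots,n\}$ with clique number $\omega$, and let
$P=\sum_{\{j,l\}\in E}z_j^2z_l^2$. By the theorem of Motzkin and Straus
\cite{MS}, the maximum of $\sum_{\{j,l\}\in E}x_jx_l$ on the standard
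simplex is $(1-1/\omega)/2$. Taking $x_j=|z_j|^2$ gives $2M=1-1/\omega$.
Hence
\[
\sum_{\{j,l\}\in E}\bigl((a_j^\dagger a_l^\dagger)^2+(a_ja_l)^2\bigr)+\kappa N^2
\]
is essentially self-adjoint for $|\kappa|>1-1/\omega$ and has infinite
deficiency indices for $|\kappa|<1-1/\omega$.
\end{example}

\begin{example}\label{ex-critical}
When $|\kappa|=2M$ the answer depends on $W$, already for $n=1$. In the
Schr\"odinger representation $a=(x+\partial_x)/\sqrt2$, consider
$D=i((a^\dagger)^2-a^2)=-i(2x\partial_x+1)$. Then
\[
D^2=-(a^\dagger)^4-a^4+2N^2+2N+2=-4\,\partial_x\,x^2\,\partial_x-1
\]
has the form (\ref{eq-H}) with $P=-z^4$ and $\kappa=2=2M$. The operator
$D$ generates a group of dilations, which preserves $\cS$. So $D^2$ is
essentially self-adjoint by \cite[Lemma 2.1]{Chernoff}.

Now add the quadratic term $W=4\partial_x^2$, which gives
$H=-4\,\partial_x(x^2-1)\partial_x-1$. Let $u$ be the characteristic
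function of $[-1,1]$ and let $v=\eta(x)\log|x-1|$, where
$\eta\in C_c^\infty(0,2)$ is real and equal to $1$ near $x=1$. In the
sense of distributions $(x^2-1)u'=0$, and $(x^2-1)v'$ is a smooth
function with compact support whose value at $1$ is $2$. Thus
$u,v\in\Dom H^*$ and
$\langle H^*v,u\rangle-\langle v,H^*u\rangle=-8$. So $H$ is not
essentially self-adjoint.
\end{example}

\section{Series solutions and the evolution of the vacuum}\label{sec-vacuum}

A formal series $\sum_jc_jt^j$ is \emph{Gevrey of order} $s$ if
$|c_j|\leq C^{j+1}j!^{\,s-1}$ for some $C$. The least such $s$, when it
exists, is its \emph{Gevrey index}. The series considered in \cite{FNS}
is the one-mode case, with $F=W=0$, of
\begin{equation}\label{eq-series}
\sum_{j\geq0}\langle H^j1,1\rangle\,\frac{(-it)^j}{j!}.
\end{equation}

\begin{proposition}\label{prop-gevrey}
Let $H$ be the operator (\ref{eq-H}), with $\kappa$ finite. Then the
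series (\ref{eq-series}) has Gevrey index $k/2$.
\end{proposition}

\begin{proof}
The polynomial $H^l1$ has degree at most $kl$. So (\ref{eq-number})
gives $\|H^j1\|\leq C^j\,j!^{\,k/2}$ with a new constant $C$, and the
series is Gevrey of order $k/2$.

The homogeneous part of degree $kj$ of $H^j1$ is $P^j$. By the
Cauchy--Schwarz inequality, every $f\in\cP_m$ satisfies
$m!\,|f(z)|^2\leq\|f\|^2$ on $S$. Therefore
\[
\langle H^{2j}1,1\rangle=\|H^j1\|^2\geq\|P^j\|^2\geq M^{2j}(kj)!
\geq M^{2j}\,2^{-kj}\,(2j)!^{\,k/2},
\]
where we used $(kj)!\geq j!^{\,k}$ and $j!^{\,2}\geq4^{-j}(2j)!$. This
excludes every smaller order.
\end{proof}

\begin{remark}
For even $k$, Proposition \ref{prop-gevrey} applies on both sides of the
threshold of Theorem \ref{thm-main}. So neither the divergence of
(\ref{eq-series}) nor its Gevrey index decides whether the evolution is
unique.
\end{remark}

For the rest of the section we take $H=H_P=P+P^*$. A priori, all the
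self-adjoint extensions of $H$ could give the same evolution of the
vacuum. To exclude this we solve the equation $H\phi=0$ degree by
degree.

\begin{lemma}\label{lem-step}
For every $f\in\cP_m$ there is a unique $f'\in P\cdot\cP_{m+k}$ with
$P^*f'=-Pf$. It satisfies
\[
\|f'\|^2\leq\frac{m+n}{m+n+k^2}\,\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Multiplication by $P$ is injective, so $P^*P$ is invertible on
$\cP_{m+k}$. Hence $f'=Pg$, where $g\in\cP_{m+k}$ is the unique solution
of $P^*Pg=-Pf$.

Leibniz's rule gives
$P^*P=\sum_\alpha(\partial^\alpha P)(\partial^\alpha P)^*/\alpha!$. This
yields the identity of Newman and Shapiro \cite{NS},
\[
\|Pg\|^2=\sum_\alpha\frac{\|(\partial^\alpha P)^*g\|^2}{\alpha!}.
\]
In particular $\|Pg\|^2\geq\|P^*g\|^2+\sum_j\|g_j\|^2$, where
$g_j=(\partial_jP)^*g$.

By Euler's identity, $kP^*g=\sum_j\partial_jg_j$. Every $w\in\cP_m$
satisfies $\sum_j\|z_jw\|^2=(m+n)\|w\|^2$, so
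\[
k\,|\langle P^*g,w\rangle|=\Bigl|\sum_j\langle g_j,z_jw\rangle\Bigr|
\leq(m+n)^{1/2}\Bigl(\sum_j\|g_j\|^2\Bigr)^{1/2}\|w\| .
\]
Taking $w=P^*g$ we obtain
\[
\|f'\|^2=\|Pg\|^2\geq\Bigl(1+\frac{k^2}{m+n}\Bigr)\|P^*g\|^2 .
\]
On the other hand,
$\|f'\|^2=\langle P^*Pg,g\rangle=-\langle f,P^*g\rangle\leq\|f\|\,\|P^*g\|$.
The two inequalities together give the estimate.
\end{proof}

For $f\in\cP_m$ define $f^{(0)}=f$ and $f^{(j+1)}=(f^{(j)})'$, so that
$f^{(j)}\in\cP_{m+2kj}$. Consider the series
\[
\phi_f=\sum_{j\geq0}f^{(j)} .
\]

\begin{proposition}\label{prop-series}
The series $\phi_f$ belongs to $\Dom H^*$, and
\[
H^*\phi_f=P^*f,\qquad
\|\phi_f\|^2\leq\Bigl(1+\frac{m+n}{k(k-2)}\Bigr)\|f\|^2 .
\]
\end{proposition}

\begin{proof}
Put $\tau=(m+n)/(2k)$ and $(\tau)_j=\tau(\tau+1)\cdots(\tau+j-1)$. By
Lemma \ref{lem-step},
\[
\|f^{(j)}\|^2\leq\frac{(\tau)_j}{(\tau+k/2)_j}\,\|f\|^2 .
\]
Since $k/2>1$, Gauss's summation formula gives
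\[
\sum_{j\geq0}\frac{(\tau)_j}{(\tau+k/2)_j}=\frac{\tau+k/2-1}{k/2-1}
=1+\frac{m+n}{k(k-2)} .
\]
The terms of $\phi_f$ are orthogonal, so $\phi_f\in\cF$ and the estimate
holds. As $Pf^{(j)}+P^*f^{(j+1)}=0$ for all $j$, we have
$\langle\phi_f,Hw\rangle=\langle P^*f,w\rangle$ for every $w\in\cP$.
This is the remaining assertion.
\end{proof}

\begin{example}
For the polynomial $P=z_1z_2z_3$ of Example \ref{ex-three}, the solution
that starts at the vacuum is the hypergeometric series
\[
\phi_1=\sum_{j\geq0}\frac{(-1)^j\,(z_1z_2z_3)^{2j}}{8^j\,j!^{\,3}},\qquad
\|\phi_1\|^2=\sum_{j\geq0}64^{-j}\binom{2j}{j}^3 .
\]
The terms of the last sum are asymptotic to $(\pi j)^{-3/2}$. So the
rate of decay $j^{-k/2}$ given by the proof of Proposition
\ref{prop-series} is attained.
\end{example}

\begin{theorem}\label{thm-vacuum}
Let $n\geq2$ and $k\geq3$. Then $H_P$ has self-adjoint extensions $H_1$
and $H_2$ whose spectral measures $\nu_1$ and $\nu_2$ in the vacuum
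state satisfy
\[
\nu_1(\{0\})\geq\frac{k(k-2)}{k(k-2)+n},\qquad \nu_2(\{0\})=0 .
\]
In particular the amplitudes $\langle e^{-itH_1}1,1\rangle$ and
$\langle e^{-itH_2}1,1\rangle$ are different functions of $t$, although
both have the Taylor series (\ref{eq-series}).
\end{theorem}

\begin{proof}
Put $u=\phi_1$ and $v=\phi_P/\|P\|^2$. The operator $P^*$ annihilates
$1$ and sends the polynomial $P$ to the constant $\|P\|^2$. So
Proposition \ref{prop-series} gives
\[
H^*u=0,\qquad H^*v=1,\qquad \langle u,1\rangle=1,\qquad \langle v,1\rangle=0 .
\]
Both $\langle H^*u,u\rangle$ and $\langle H^*v,v\rangle$ vanish. Hence
adjoining either $u$ or $v$ to the domain of the closure of $H$ gives a
closed symmetric restriction of $H^*$. By Theorem \ref{thm-main} these
two operators still have deficiency indices $(\infty,\infty)$. Let $H_1$
and $H_2$ be self-adjoint extensions of the first and of the second.

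Since $u\in\ker H_1$, we have
$\nu_1(\{0\})\geq|\langle1,u\rangle|^2/\|u\|^2$, and Proposition
\ref{prop-series} with $m=0$ gives the stated bound. Since $1=H_2v$ is
orthogonal to $\ker H_2$, we have $\nu_2(\{0\})=0$. The two amplitudes
are the Fourier transforms of $\nu_1\neq\nu_2$. Finally, both measures
have the moments $\langle H^j1,1\rangle$, because $H$ preserves $\cP$.
\end{proof}

\begin{remark}
Theorem \ref{thm-vacuum} shows that the Hamburger moment problem for the
sequence $\langle H_P^j1,1\rangle$ is indeterminate. Thus the formal
expression $e^{-itH_P}1$ does not determine a squeezed vacuum of order
$k\geq3$ until a self-adjoint extension has been chosen.
\end{remark}

\end{document}
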